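\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\efR}{\mathfrak R}
\newcommand{\efS}{\mathfrak S}
\newcommand{\mA}{\mathcal A}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bw}{{\bf w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Vp}{\overline V_+}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Presheaves of local states and the existence of the vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, in Minkowski spacetime of dimension at least four, the existence of the vacuum follows from
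locality and the spectrum condition. In any positive energy representation of a local net, the spacelike
translates of a normal state converge to a vacuum state, in norm on every local algebra. For a factorial
representation this vacuum is pure and independent of the initial state, and its representation is locally
quasi-equivalent to the given one. No mass gap, phase space condition, timelike asymptotic abelianness or
Lorentz covariance is assumed, and the bound on the dimension is sharp. The vacuum is constructed as a section
of the presheaf of local normal states, using an estimate obtained by twisting the translations in many
causally disjoint regions at once. The same estimate lowers the exponent in Buchholz's infrared bound
to its optimal value.
\end{abstract}

\tableofcontents

\section{Introduction.}
\label{intro}

Most axiom systems for quantum field theory postulate a vacuum. In the algebraic approach one may start with
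less: a net of local observables, and a representation in which translations are implemented with
energy-momentum in the forward light cone (\cite{Haa}). Such a representation may carry charges or infrared
clouds, and need not contain an invariant vector. Still, a finite amount of energy should not suffice to excite
the whole of space. So one expects that an observer who moves far away sees a vacuum, the same in all directions,
and that this vacuum cannot be separated from the given representation by a local superselection rule.

The problem of deriving this picture from first principles goes back to Borchers, Haag and Schroer (\cite{BHS}).
In 1965 Borchers set out to attach, to every irreducible theory fulfilling the spectrum condition, a uniquely
determined and locally equivalent theory with a vacuum (\cite{Bor}). Invariant states are easily produced by
averaging and weak* compactness. Compactness, however, gives neither convergence nor uniqueness, and a weak* limit
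point may be singular on the local von Neumann algebras.

\smallskip

The question was re-examined by Buchholz and Wanzenberg (\cite{BW}). They obtained an asymptotic vacuum under a
further hypothesis, a form of \emph{timelike} asymptotic abelianness, and gave an example in which this hypothesis
fails and the asymptotic structure is not described by a single vacuum. Other results rest on assumptions
of a different kind. Buchholz and Fredenhagen construct the vacuum, and obtain much stronger localization properties,
when the spectrum has an isolated mass shell (\cite{BF}). Compactness conditions (\cite{BP}) yield local normality
of limit points, see \cite[Lemma 2.2]{Kun}. Dybalski derives uniqueness of the energetically accessible vacuum, and
relaxation to it at large times, from a sharpened nuclearity condition (\cite{Dyb}).

The general tool available without such hypotheses is Buchholz's harmonic analysis of local operators
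(\cite{Buc90}, see also \cite{DybT}). In $s$ spatial dimensions, if $g(\bx)$ is the expectation value of the translate
of a local observable in a state of bounded energy, then
\begin{equation}
\label{eq.buc}
\int |\bp|^{\,s+1+\eps} \, |\hat g(\bp)|^2 \, d\bp \ < \ \infty \ \ , \ \ \forall \eps > 0 \ .
\end{equation}
To deduce convergence of $g$ at infinity one would need an exponent smaller than $s$. As far as we know, it has remained
open whether locality and the spectrum condition alone force convergence to a vacuum in physical spacetime.

\

In this paper we answer the question affirmatively for all $s \geq 3$ (Theorem \ref{thm.main}). The convergence holds
in norm on each local algebra, with bounds depending only on the dimension, the size of the region and the mean energy.
Only translation covariance is used, so the result covers representations where the Lorentz symmetry is broken,
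as happens for electrically charged ones (\cite{Buc86}). We also prove that the exponent in (\ref{eq.buc}) can be
replaced by $2$ (Theorem \ref{thm.ir}). Finally, we obtain relaxation to the vacuum along almost every timelike ray,
and in all directions in the Poincar\'e covariant case (Theorem \ref{thm.time}).
For $s=2$ convergence may fail (\S \ref{sec.two}).

\smallskip

Our approach resembles Vasselli's work on sectors in curved spacetimes (\cite{Vas}) in its use of two devices.
The first is to describe a global object as a section of a presheaf over the poset of bounded regions,
so that it can be built from restricted nets without knowing the Hilbert space on which it will live.
In \cite{Vas} the fibres are categories of local charge transporters; here they are spaces of local normal functionals,
and the tensor structure is not needed. The second device is to twist by a unitary cocycle, which keeps
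the local structure and changes the transport between regions. We apply it to the translations. Twists supported in
causally disjoint regions have additive energy costs, and their total can never make the energy negative.
This makes the differences between nearby translates of a state square-summable, and for $s \geq 3$ a square-summable
cocycle of this kind is trivial at infinity.

Several ingredients have well-known ancestors. Estimating the cost of a twist by a double commutator is the mechanism
behind \cite{LSM,MW}. For a single region Lemma \ref{lem.add} is a speed limit of Margolus-Levitin type (\cite{ML}),
and its point is the additivity over regions. Lemma \ref{lem.spec} is a passivity argument in the spirit of \cite{PW},
and Lemma \ref{lem.faith} uses the analyticity argument of Reeh, Schlieder and Borchers.
For classical fields, the effect of finite energy on the behaviour at infinity is studied in \cite{PSV}.

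\section{Mathematical background.}
\label{sec.back}

We write $x = (x_0,\bx)$ for points of $M := \bR^{1+s}$ and identify $\bx$ with $(0,\bx)$.
The closed forward light cone is $\Vp$, and $S \perp T$ means that the sets $S,T$ are spacelike separated (causally disjoint).
We say that $x$ \emph{tends to spacelike infinity} when $|\bx| - |x_0| \to \infty$.
The letter $C$ stands for constants depending only on $s$.

\subsection{Nets with positive energy.}

Let $\Delta$ be the poset of open double cones. The regions $o_r := \{ |x_0| + |\bx| < r \}$, $r>0$, are cofinal in $\Delta$.
A \emph{positive energy net} $\efR$ is an inclusion-preserving family $\{ R_o \}_{o \in \Delta}$ of von Neumann algebras on
a Hilbert space $H$, together with a strongly continuous unitary representation $U(x) = e^{i x \cdot P}$ of $M$, such that:
\begin{enumerate}
\item Locality: $R_o \subseteq R_e'$ whenever $o \perp e$;
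\item Covariance: $\alpha_x(R_o) = R_{o+x}$, where $\alpha_x := {\rm ad}\, U(x)$;
\item Spectrum condition: $v \cdot P \geq 0$ for all $v \in \Vp$.
\end{enumerate}
Any positive energy representation of a local net of $C^*$-algebras gives such a net by taking weak closures.
For $S \subseteq M$ open, $R_S$ denotes the von Neumann algebra generated by the $R_o$ with $o \subseteq S$;
locality and covariance extend to these algebras. We write $\mA$ for the norm closure of $\cup_o R_o$,
and call $\efR$ \emph{factorial} when $\mA''$ is a factor. This includes the irreducible case.

\paragraph{States.}
By a \emph{normal state} we mean a state $\vp$ given by a density operator on $H$.
Its \emph{energy} is $E(\vp) := \vp(P_0) \in [0,\infty]$, and states of finite energy are norm dense among normal states.
We set $\vp_x := \vp \circ \alpha_x$. The map $x \mapsto \vp_x$ is uniformly norm continuous, and $\vp_x$ has the same
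distribution of energy-momentum as $\vp$. Writing $\| \cdot \|_S$ for the norm of the restriction to $R_S$, we have
\begin{equation}
\label{eq.shift}
\| \vp_{x+y} - \vp_x \|_S \ = \ \| \vp_y - \vp \|_{S+x} \ .
\end{equation}

\paragraph{Presheaves and sections.}
The preduals $(R_o)_*$, with the restriction maps, form a presheaf $\efS$ of Banach spaces over $\Delta$.
A \emph{section} is a family $\omega_o \in (R_o)_*$ compatible with restriction. Sections made of states are the same thing
as \emph{locally normal} states of $\mA$. Such a state need not be normal on $H$, but its GNS representation is normal
on every $R_o$, because the vector states $\omega(t^* \, \cdot \, t)$ with $t$ local are locally normal.

A \emph{vacuum} is a translation invariant state of $\mA$ such that, in its GNS representation $(\pi_0,H_0,\Omega)$, the unitaries
$U_0(x) \pi_0(t) \Omega := \pi_0(\alpha_x t) \Omega$
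are strongly continuous and fulfil the spectrum condition. For a locally normal invariant state the continuity is automatic.

\subsection{Twists.}
\label{sec.twist}

Fix $v \in \Vp$ and put $K := v \cdot P$. Let $\delta$ be the generator of the $\sigma$-weakly continuous group
$\tau \mapsto \alpha_{\tau v}$ on the bounded operators of $H$.
Its domain $D(\delta)$ is a Banach *-algebra with the norm $\|t\| + \|\delta t\|$. Each $t \in D(\delta)$
preserves the domain of $K$, and there $\delta t = i[K,t]$ (\cite[Prop.\ 3.2.55]{BR}).

A unitary $u \in D(\delta)$ defines the cocycle $z(x) := u^* \alpha_x(u)$ and the twisted translations $z(x)U(x) = u^*U(x)u$.
Positivity of their generator gives the following inequality.

\begin{lem}
\label{lem.twist}
If $t = t^* \in D(\delta)$ and $\vp$ has finite energy, then
\[
\vp(\delta t)^2 \ \leq \ 2 \, \vp(K) \, \| [t,\delta t] \| \ .
\]
\end{lem}

\begin{proof}
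Let $u := e^{i\lambda t}$ with $\lambda \in \bR$, and $c := \| [t,\delta t] \|$. On the domain of $K$ we have
\[
0 \ \leq \ u^* K u \ = \ K - i u^* \delta u \ = \ K + \int_0^\lambda e^{-i\mu t} \, \delta t \, e^{i\mu t} \, d\mu \ .
\]
The integrand differs from $\delta t$ by at most $|\mu| c$ in norm. Hence $K + \lambda \, \delta t + \lambda^2 c/2 \geq 0$
as a quadratic form. So $\vp(K) + \lambda \vp(\delta t) + \lambda^2 c/2 \geq 0$ for all $\lambda$, and the claim is the
resulting condition on the discriminant.
\end{proof}

\subsection{Limits at infinity.}

For a continuous map $F$ from $\bR^s$ to a Banach space, let $F^\ell(\bx)$ denote its mean over the ball
with centre $\bx$ and radius $\ell$. For $s \geq 3$ we set $q := 2s/(s-2)$.
The next statement is a vector-valued form of the Sobolev inequality; its proof is given in \S \ref{app}.

\begin{lem}
\label{lem.sob}
Let $s \geq 3$, and let $F$ be a uniformly continuous map from $\bR^s$ to the unit ball of a Banach space. Assume that,
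for some $m \geq 0$ and $r > 0$,
\[
\int \| F(\bx+\ba) - F(\bx) \|^2 \, d\bx \ \leq \ m^2 \max(r,|\ba|)^2 \ \ , \ \ \forall \ba \in \bR^s \ .
\]
Then $F(\bx)$ has a norm limit $F_\infty$ for $|\bx| \to \infty$, and
\[
\sup_\bx \| F^\ell(\bx) - F_\infty \| \leq C m \, \ell^{1-s/2} \ \ (\ell \geq r)
\ \ , \ \qquad
\int \| F(\bx) - F_\infty \|^q \, d\bx \leq C (m^q + m^2 r^2) \ .
\]
\end{lem}

\section{The vacuum as a section.}
\label{sec.main}

Throughout this section $\efR$ is a positive energy net. A normal state $\vp$ defines the 1-cocycle
$(x,y) \mapsto \vp_y - \vp_x$ with values in the sections of $\efS$. We want to write it as the coboundary of a function
$\vp_x - \omega$ that vanishes at spacelike infinity in each fibre. We first estimate the cocycle, then
construct $\omega$, and finally establish its properties.

\subsection{Additivity.}

In this subsection $s \geq 1$ is arbitrary. For $S$ open and $v \in \Vp$ we write $S^v := S + [0,1]v$.

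\begin{lem}[Additivity over causally disjoint regions]
\label{lem.add}
Let $\vp$ have finite energy, let $v \in \Vp$, and let $S_1, S_2, \ldots$ be open sets with $S_j^v \perp S_k^v$ for $j \neq k$. Then
\[
\sum_j \| \vp_v - \vp \|_{S_j}^2 \ \leq \ 8 \, \vp(v \cdot P) \ .
\]
\end{lem}

\begin{proof}
It suffices to treat finitely many sets. Pick selfadjoint contractions $a_j \in R_{S_j}$ and define
\[
t_j := \int_0^1 \alpha_{\tau v}(a_j) \, d\tau \ \ , \ \ c_j := (\vp_v - \vp)(a_j) \in \bR \ \ , \ \ t := \sum_j c_j t_j \ .
\]
Then $t_j \in D(\delta)$ and $\delta t_j = \alpha_v(a_j) - a_j$, so $\vp(\delta t) = \sum_j c_j^2$.
Both $t_j$ and $\delta t_j$ belong to $R_{S_j^v}$, with $\| t_j \| \leq 1$ and $\| \delta t_j \| \leq 2$.
By locality all the mixed commutators vanish, and
\[
\| [t,\delta t] \| \ = \ \Big\| \sum_j c_j^2 \, [t_j,\delta t_j] \Big\| \ \leq \ 4 \sum_j c_j^2 \ .
\]
Lemma \ref{lem.twist} now gives $\sum_j c_j^2 \leq 8 \vp(v \cdot P)$. The norm of a Hermitian functional is its supremum
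over selfadjoint contractions, so we conclude by varying the $a_j$.
\end{proof}

\begin{lem}
\label{lem.slow}
For any normal state $\vp$, $o \in \Delta$ and $y \in M$, we have $\| \vp_{x+y} - \vp_x \|_o \to 0$ as $x$ tends to spacelike infinity.
\end{lem}

\begin{proof}
By density we may assume that $\vp$ has finite energy. Since $M = \Vp - \Vp$, we may also assume $y = v \in \Vp$.
Any sequence tending to spacelike infinity has a subsequence $x_n$ such that the sets $o^v + x_n$ are pairwise causally disjoint.
By (\ref{eq.shift}) and Lemma \ref{lem.add}, the norms in question are square-summable along this subsequence.
\end{proof}

The next estimate is stated for pairs of double cones. Its independence of their distance will give the purity of the vacuum.

\begin{lem}
\label{lem.L2}
Let $E := E(\vp) < \infty$ and $S := o_r \cup (o_r + \by)$, with $\by \in \bR^s$ arbitrary. Then
\[
\int \| \vp_{\bx+\ba} - \vp_\bx \|_S^2 \, d\bx \ \leq \ C r^{s-1} E \, \max(r,|\ba|)^2 \ \ , \ \ \forall \ba \in \bR^s \ .
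\]
\end{lem}

\begin{proof}
Let $v \in \Vp$ with $v_0 \leq r/2$, so that $o_r^v \subseteq o_{2r}$. We have $o_{2r} \perp o_{2r} + \bx$ when $|\bx| \geq 4r$.
So, for distinct points $\bk,\bk'$ of the lattice $4r\bZ^s$, the sets $S^v + \bk$ and $S^v + \bk'$ are causally disjoint
unless $|\bk - \bk' \pm \by| < 4r$ for one of the signs. Given $\bk$, there are at most $2^{s+1}$ such points $\bk'$.
Hence the lattice splits into at most $2^{s+1}+1$ classes, to each of which Lemma \ref{lem.add} applies.
Using it for the states $\vp_\bx$, and integrating $\bx$ over a cell of the lattice, we get
\begin{equation}
\label{eq.v}
\int \| \vp_{\bx+v} - \vp_\bx \|_S^2 \, d\bx \ \leq \ C r^s \vp(v \cdot P) \ .
\end{equation}
Let now $|\ba| \leq r$. The lightlike vectors $v_\pm := \frac12 (|\ba|, \pm \ba)$ fulfil $v_+ = \ba + v_-$, so
\[
\vp_{\bx+\ba} - \vp_\bx \ = \ ( \vp_{\bx+v_+} - \vp_\bx ) - ( \vp_{\bx+\ba+v_-} - \vp_{\bx+\ba} ) \ .
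\]
The numbers $\vp(v_\pm \cdot P)$ are nonnegative and have sum $|\ba| E \leq rE$. Thus (\ref{eq.v}) bounds the integral
in the statement by $C r^{s+1} E$. For $|\ba| > r$ we divide $\ba$ into at most $2|\ba|/r$ equal steps of length at most $r$
and use the triangle inequality in $L^2$.
\end{proof}

\subsection{The asymptotic section.}

From here to the end of \S \ref{sec.main} we assume $s \geq 3$.
We write $\vp^\ell$ for the mean of the states $\vp_\bx$ over $|\bx| \leq \ell$.

\begin{lem}
\label{lem.sec}
For any normal state $\vp$ there is a locally normal, translation invariant state $\omega^\vp$ such that, for all $o \in \Delta$,
$\| \vp_x - \omega^\vp \|_o \to 0$ as $x$ tends to spacelike infinity.
If $E := E(\vp) < \infty$, then for $S$ as in Lemma \ref{lem.L2}, $\ell \geq r$ and $x_0 \in \bR$,
\begin{align}
\| \vp^\ell - \omega^\vp \|_S \ & \leq \ C (rE)^{1/2} (r/\ell)^{s/2-1} \ , \label{eq.mean} \\
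\int \| \vp_{(x_0,\bx)} - \omega^\vp \|_{o_r}^q \, d\bx \ & \leq \ C r^s \big( rE + (rE)^{q/2} \big) \ . \label{eq.Lq}
\end{align}
\end{lem}

\begin{proof}
Assume first $E < \infty$. By Lemma \ref{lem.L2}, we can apply Lemma \ref{lem.sob} to $F(\bx) := \vp_\bx |_{R_S} \in (R_S)_*$,
with $m^2 = C r^{s-1} E$. Taking $\by = 0$, we obtain for each $r$ a limit, which is a normal state of $R_{o_r}$.
Restriction maps are continuous, so these limits form a section $\omega^\vp$ of $\efS$. For general $\by$, the limit of $F$
is the restriction of $\omega^\vp$ to $R_S$. The two bounds of Lemma \ref{lem.sob} give (\ref{eq.mean}),
and (\ref{eq.Lq}) for $x_0 = 0$.

By Lemma \ref{lem.slow}, $\omega^\vp$ is invariant under all translations. Hence each $\vp_x$, $x \in M$, has the same limit and
the same energy as $\vp$. This gives (\ref{eq.Lq}) for all $x_0$, and also
\[
\| \vp_x - \omega^\vp \|_{o_r} \ \leq \ \| \vp_x - (\vp_x)^\ell \|_{o_r} + C (rE)^{1/2} (r/\ell)^{s/2-1} \ .
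\]
For fixed $\ell$, the first term on the right tends to zero at spacelike infinity, by Lemma \ref{lem.slow} and dominated convergence.
Letting $\ell \to \infty$ proves the asserted convergence.

Finally, an arbitrary $\vp$ is a norm limit of states $\psi_n$ of finite energy. Since
$\| \omega^{\psi_n} - \omega^{\psi_k} \| \leq \| \psi_n - \psi_k \|$, the states $\omega^{\psi_n}$ converge in norm,
and their limit has the required properties.
\end{proof}

\begin{lem}
\label{lem.spec}
The state $\omega^\vp$ is a vacuum.
\end{lem}

\begin{proof}
We write $\omega := \omega^\vp$, fix $v \in \Vp$ and use the notation of \S \ref{sec.twist}. Let $t$ be a linear combination of
operators $\int f(x) \alpha_x(a) dx$, with $a$ local and $f \in C_c^\infty(M)$. The vectors $\pi_0(t)\Omega$ form a dense,
$U_0$-invariant space of smooth vectors, hence a core for the generator $K_0$ of $U_0(\tau v)$. Moreover
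$(\pi_0(t)\Omega , K_0 \pi_0(t)\Omega) = -i\omega(t^* \delta t)$. So we have to prove that
\begin{equation}
\label{eq.gs}
-i \, \omega(t^* \delta t) \ \geq \ 0 \ .
\end{equation}
This inequality is stable under norm limits, so we may assume that $\vp$ has finite energy.

Choose $o \in \Delta$ with $t , \delta t \in R_o$. For small $\eps > 0$ put
\[
w_0 := (1 - \eps^2 t^* t)^{1/2} \ \ , \ \ w_1 := \eps t \ \ , \ \ d := -i \, ( w_0^* \, \delta w_0 + w_1^* \, \delta w_1 ) \ .
\]
The binomial series for $w_0$ converges in $D(\delta)$, and $w_0, w_1, d \in R_o$. We have $\sum_k w_k^* w_k = 1$ and,
on the domain of $K$, $\sum_k w_k^* K w_k = K + d$.

Take $\bx_j \to \infty$ such that the regions $o + \bx_j$ are pairwise causally disjoint. We apply to $K$, one after the other,
the positivity preserving operations with coefficients $\alpha_{\bx_j}(w_k)$. The $j$-th one adds $\alpha_{\bx_j}(d)$ to $K$ and,
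by locality, leaves the terms added before unchanged. Therefore
\[
K + \sum_{j=1}^n \alpha_{\bx_j}(d) \ \geq \ 0 \ \ , \ \ \forall n \ .
\]
Evaluating in $\vp$, dividing by $n$ and passing to the limit, we find $\omega(d) \geq 0$. Now
\[
d \ = \ -i \eps^2 \big( t^* \delta t - \tfrac12 \delta(t^* t) \big) + O(\eps^4) \ ,
\]
and $\omega(\delta(t^*t)) = 0$ by invariance. This proves (\ref{eq.gs}).
\end{proof}

\subsection{The main result.}

\begin{lem}
\label{lem.pure}
If $\efR$ is factorial, then $\omega := \omega^\vp$ does not depend on $\vp$ and is pure.
\end{lem}

\begin{proof}
Let $t \in \mA$. By Lemma \ref{lem.sec}, $\alpha_x(t)$ has a $\sigma$-weak limit at spacelike infinity.
The limit belongs to $\mA''$ and, by locality, to $\mA'$, so it is a scalar. This proves the first claim, and shows that
\begin{equation}
\label{eq.weak}
\alpha_x(t) \ \to \ \omega(t) 1 \ \ \ \mbox{$\sigma$-weakly} \ .
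\end{equation}
Let now $t,t' \in R_{o_r}$ be contractions and let $\vp$ have finite energy. Denote by $\eta(\ell)$ the right side of (\ref{eq.mean}).
Since $t \alpha_\by(t') \in R_S$, we have
\[
| \, \omega(t \alpha_\by(t')) - \vp^\ell(t \alpha_\by(t')) \, | \ \leq \ \eta(\ell) \ \ , \ \ \forall \by \in \bR^s \ .
\]
By (\ref{eq.weak}), $\vp^\ell(t \alpha_\by(t')) \to \vp^\ell(t) \, \omega(t')$ as $\by \to \infty$, and $|\vp^\ell(t) - \omega(t)| \leq \eta(\ell)$.
Since $\eta(\ell) \to 0$, we obtain $\omega(t \alpha_\by(t')) \to \omega(t) \omega(t')$.
So $U_0(\by)$ tends weakly to the projection onto $\Omega$, and every $U_0$-invariant vector is a multiple of $\Omega$.

Irreducibility follows in the usual way. For $T \in \pi_0(\mA)'$ and $t \in \mA$, the function
\[
x \ \mapsto \ ( T^*\Omega , U_0(x) \pi_0(t) \Omega ) \ = \ ( \pi_0(t^*)\Omega , U_0(-x) T \Omega )
\]
is the Fourier transform of a measure supported in $\Vp \cap -\Vp = \{ 0 \}$, so it is constant. Then $T^*\Omega$ is invariant,
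hence a multiple of $\Omega$. As $\Omega$ separates $\pi_0(\mA)'$, the operator $T$ is a scalar.
\end{proof}

\begin{lem}
\label{lem.faith}
If $\efR$ is factorial, then the GNS representation $\pi_0$ of $\omega$ is faithful on every $R_o$.
\end{lem}

\begin{proof}
By normality, the kernel of $\pi_0$ in $R_{o_r}$ is $e_r R_{o_r}$, with $e_r$ a central projection of $R_{o_r}$.
For $x \in o_1$, the projection $\alpha_x(e_r)$ lies in $R_{o_{r+1}}$ and is annihilated by $\pi_0$. Therefore
\[
(1 - e_{r+1}) \, U(x) \, e_r \ = \ 0 \ \ , \ \ \forall x \in o_1 \ .
\]
By the spectrum condition, matrix elements of $U(x)$ are boundary values of functions analytic in the forward tube.
So the equality holds for all $x \in M$, that is, $e_r \leq \alpha_{-x}(e_{r+1})$ for all $x$.
If $e_r \neq 0$, pick a normal state with $\vp(e_r) = 1$. Then $\vp_x(e_{r+1}) = 1$ for all $x$, so $\omega(e_{r+1}) = 1$.
This contradicts $\pi_0(e_{r+1}) = 0$.
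\end{proof}

\begin{thm}[Existence and uniqueness of the asymptotic vacuum]
\label{thm.main}
Let $\efR$ be a positive energy net on Minkowski spacetime with $s \geq 3$ spatial dimensions.
For every normal state $\vp$ there is a locally normal vacuum $\omega^\vp$ such that
\[
\| \vp \circ \alpha_x - \omega^\vp \|_o \ \to \ 0 \ \ , \ \ \forall o \in \Delta \ ,
\]
as $x$ tends to spacelike infinity. When $\vp$ has finite energy, the bounds (\ref{eq.mean}) and (\ref{eq.Lq}) hold.
If $\efR$ is factorial, then moreover:
\begin{enumerate}
\item $\omega := \omega^\vp$ is independent of $\vp$, and its GNS representation $\pi_0$ is irreducible;
\item $\pi_0$ restricts to an isomorphism of von Neumann algebras from $R_o$ onto $\pi_0(R_o)$, for every $o \in \Delta$;
\item for any $E < \infty$, a state of $\mA$ that is invariant under spatial translations, and is a weak* limit of normal states
      with energy at most $E$, is equal to $\omega$.
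\end{enumerate}
\end{thm}

\begin{proof}
Only the last point is not contained in Lemmata \ref{lem.sec}--\ref{lem.faith}.
Let $\psi$ be such a state, and $t \in R_{o_r}$ a contraction. We replace the integral mean in (\ref{eq.mean}) by a finite one.
For $E(\vp) \leq E$, Lemma \ref{lem.add} with the single set $M$ gives $\| \vp_v - \vp \|_M^2 \leq 8 \vp(v \cdot P)$.
Writing $\ba = v_+ - v_-$ as in Lemma \ref{lem.L2}, we get $\| \vp_{\bx+\ba} - \vp_\bx \|_M^2 \leq 16 |\ba| E$.
So the functions $\bx \mapsto \vp(\alpha_\bx t)$, $E(\vp) \leq E$, are equicontinuous.
Together with (\ref{eq.mean}), this yields for each $\eps > 0$ a finite convex combination $t'$ of spatial translates of $t$
such that $|\vp(t') - \omega(t)| \leq \eps$ whenever $E(\vp) \leq E$. The same bound holds for $\psi$, and $\psi(t') = \psi(t)$.
\end{proof}

We record two immediate consequences.

\paragraph{Theories without a vacuum.}
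If $s \geq 3$, then every positive energy representation of a local net of $C^*$-algebras has a vacuum that is locally normal
with respect to it. Thus a theory cannot have states of finite energy while its vacuum escapes from the locally normal states,
as happens for the massless scalar field in two-dimensional spacetime.

\paragraph{Superselection structure.}
The category of charge transporters $Z^1(\efR)$, and the local categories that compose its presheaf in \cite{Vas}, are defined
in terms of the local von Neumann algebras and their inclusions. By Point 2 they are the same for a factorial net and for its
vacuum net $\pi_0(\efR)$. When the latter fulfils Haag duality and the Borchers property, the objects with finite statistics form
the dual of the compact gauge group (\cite{Rob,DR90}). So this group can be computed in the given representation,
whatever charges or infrared clouds it carries.

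\section{Infrared behaviour and relaxation.}
\label{sec.appl}

\subsection{The optimal infrared bound.}

\begin{thm}
\label{thm.ir}
Let $\efR$ be a positive energy net with $s \geq 1$, let $t \in R_{o_r}$, and let $\vp$ have finite energy $E$.
Then the Fourier transform of $g(\bx) := \vp(\alpha_\bx t)$ is a function away from the origin, and
\[
\int_{\bp \neq 0} \min( |\bp|^2 , r^{-2} ) \, |\hat g(\bp)|^2 \, d\bp \ \leq \ C r^{s-1} E \, \| t \|^2 \ .
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem.L2} and the Plancherel theorem, for $|\ba| \leq r$ the distribution $(e^{i\bp\ba} - 1) \hat g$ is in $L^2$,
with squared norm at most $C r^{s+1} E \| t \|^2$. The mean of $|e^{i\bp\ba} - 1|^2$ over $|\ba| \leq r$ is bounded below by a positive
multiple of $\min(r^2|\bp|^2,1)$.
\end{proof}

If the energy distribution of $\vp$ is supported in $[0,\Lambda]$, then $\hat g$ is supported in $|\bp| \leq 2\Lambda$.
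So (\ref{eq.buc}) holds with exponent $2$, uniformly in such states.

The power $|\bp|^2$ in Theorem \ref{thm.ir} cannot be lowered in general. For the free massless scalar field $\phi$ with $s \geq 2$, take
$t := \sin \phi(f)$, with $f$ real and $\int f \neq 0$. Take the vector $2^{-1/2}(\Omega + \xi)$, where $\xi$ is a one-particle unit vector with
momenta in $\{ \kappa \leq |\bp| \leq 2\kappa , \, p_1 > 0 \}$. Since $t$ is odd, only the terms connecting $\Omega$ and $\xi$ contribute to $g$.
For small $\kappa$, the energy is of order $\kappa$ and $\int |\bp|^\beta |\hat g|^2$ is of order $\kappa^{\beta-1}$.
A bound linear in $E$ therefore forces $\beta \geq 2$. For the infrared orders of this model, see \cite{DybT}.

\subsection{Relaxation to the vacuum.}

\begin{thm}
\label{thm.time}
Let $\efR$ be a factorial positive energy net with $s \geq 3$ and vacuum $\omega$, and let $\vp$ be a normal state.
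\begin{enumerate}
\item For all velocities $\bw \in \bR^s$ outside a set of Hausdorff dimension at most one,
      $\| \vp_{(\tau,\tau\bw)} - \omega \|_o \to 0$ as $\tau \to \infty$, for every $o \in \Delta$.
\item Suppose that $U$ extends to a continuous unitary representation of the covering of the connected Poincar\'e group,
      acting covariantly on $\efR$. Then $\| \vp_x - \omega \|_o \to 0$, for every $o \in \Delta$, as $x$ leaves the compact subsets of $M$.
\end{enumerate}
\end{thm}

\begin{proof}
By approximating $\vp$ with a sequence, we may assume that it has finite energy.
Put $h_r(x) := \| \vp_x - \omega \|_{o_r}$ and $B_{r,\eps} := \{ h_r \geq \eps \}$. Below, balls and the norm $|x|$ are Euclidean,
and implied constants may depend on $\vp, r, \eps$.
By uniform continuity, $h_r \geq \eps/2$ on a ball of fixed radius around each point of $B_{r,\eps}$.
Integrating (\ref{eq.Lq}) over $x_0$ and choosing a maximal separated subset, we see that
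\begin{equation}
\label{eq.cover}
B_{r,\eps} \cap \{ |x_0| \leq T \} \ \mbox{ is covered by $O(T)$ unit balls} \ \ , \ \ T \geq 1 \ .
\end{equation}

\emph{Point 1.} Consider the velocities, in a fixed bounded set, whose ray meets $B_{r,\eps}$ at some time $\tau \in [2^n,2^{n+1}]$.
By (\ref{eq.cover}) they are covered by $O(2^n)$ sets of diameter $O(2^{-n})$. Since $\sum_n 2^n 2^{-n\beta} < \infty$ for $\beta > 1$,
the velocities for which this happens for infinitely many $n$ form a set of dimension at most one.
We conclude by taking a countable union over $r$, $\eps$ and the bounded sets.

\emph{Point 2.} Lorentz transformations preserve convergence to spacelike infinity, so (\ref{eq.weak}) shows that $\omega$ is Lorentz invariant.
Choose a compact neighbourhood $N$ of the identity in the covering of the Lorentz group such that
$\| \vp \circ \alpha_L - \vp \| \leq \eps$ and $L o_r \subseteq o_{2r}$ for $L \in N$. From $\alpha_L \alpha_x = \alpha_{Lx} \alpha_L$ we get
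\[
h_r(x) \ \leq \ \eps + h_{2r}(Lx) \ \ , \ \ \forall L \in N \ .
\]
For each unit vector $y \in M$ the map $L \mapsto Ly$ has constant rank $s$. By compactness and scaling, the set of $L \in N$ sending $x$
into a given unit ball has Haar measure $O(|x|^{-s})$, uniformly in the ball. By (\ref{eq.cover}), the set of $L \in N$ with $Lx \in B_{2r,\eps}$
has measure $O(|x|^{1-s})$. For large $|x|$ it is not the whole of $N$, and then $h_r(x) \leq 2\eps$.
\end{proof}

\subsection{Low dimensions.}
\label{sec.two}

For $s = 1$ the two ends of space may carry different vacua, as in soliton sectors (\cite{Fro}). For $s = 2$ the translates
need not converge at all. The following twist of the free field is a version of the coherent state example of \cite{BW}.

\begin{ex}
Let $\{ R_o \}$, $U_F$ be the Fock net and the translations of the massless scalar field with $s=2$.
Let $f$ be a smooth real function on $\bR^2$, equal to $\sin \log \log |\bx|$ for large $|\bx|$, so that $\nabla f \in L^2$.
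Cutting off at zeros of the sine and smoothing, we find $f_n \in C_c^\infty$ with $f_n = f$ on $|\bx| \leq n$ and $\nabla f_n \to \nabla f$ in $L^2$.
Let $W_n$ be the Weyl operator with Cauchy data $(f_n,0)$; it normalizes each $R_o$.

Up to a phase, the cocycle $z_n(x) := W_n^* U_F(x) W_n U_F(x)^*$ is the Weyl operator of a one-particle vector proportional to
$(e^{ip \cdot x} - 1) |\bp|^{1/2} \hat f_n(\bp)$, where $p_0 = |\bp|$. The phase is a multiple of $\int \sin(p \cdot x) |\bp| \, |\hat f_n|^2 d\bp$.
Since $|e^{ip \cdot x} - 1| \leq \min(2,2|x||\bp|)$, vector and phase both converge, locally uniformly in $x$.
So $z_n(x) U_F(x)$ converges strongly to a representation $U$, which makes $\{ R_o \}$ an irreducible positive energy net.

Let $W$ be the Weyl operator with Cauchy data $(0,k)$, where $k \in C_c^\infty$ and $\int k = 1$. The Fock expectation value of
$U(\bx) W U(\bx)^*$ is a nonzero constant times $\exp( \pm i \int f(\bx+\by) k(\by) d\by )$.
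The integral equals $f(\bx) + o(1)$, so there is no limit for $|\bx| \to \infty$.
\end{ex}

For $s=2$ the exterior of a disc is not simply connected, and one may ask whether a state can wind around it.
Finite energy excludes this.

\begin{thm}
\label{thm.two}
Let $\efR$ be a positive energy net with $s = 2$, let $\vp$ have finite energy, and let $r>0$. Then
\[
\liminf_{\rho \to \infty} \ \sup_{|\bx| = |\by| = \rho} \| \vp_\bx - \vp_\by \|_{o_r} \ = \ 0 \ .
\]
In particular, if $t$ is local and $\vp(\alpha_\bx t)$ is bounded away from zero for large $|\bx|$, then its winding number at infinity vanishes.
\end{thm}

\begin{proof}
Let $G$ be the convolution of $\bx \mapsto \vp_\bx |_{R_{o_r}}$ with a smooth probability density $\chi$ supported in $|\bx| \leq r$.
Since $\int \nabla \chi = 0$, Lemma \ref{lem.L2} gives $\int \| \nabla G \|^2 < \infty$. Let $\theta(\rho)$ be the diameter of the image under $G$
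of the circle of radius $\rho$. The Cauchy-Schwarz inequality on each circle yields $\int_1^\infty \theta(\rho)^2 \, d\rho / \rho < \infty$,
so $\liminf \theta(\rho) = 0$. By Lemma \ref{lem.slow}, $\| G(\bx) - \vp_\bx \|_{o_r} \to 0$, which proves the first claim.
For the second, on suitable large circles the values of $\vp(\alpha_\bx t)$ lie in a disc not containing zero.
\end{proof}

\section{Conclusions and open points.}
\label{sec.concl}

We have seen that, from four spacetime dimensions on, a factorial representation with positive energy determines a vacuum
and is locally quasi-equivalent to it. The argument has two parts. Lemma \ref{lem.add} holds in any dimension, and says that changes of
a state in causally disjoint regions draw on a common supply of energy. The spectrum condition in all Lorentz frames turns this
into a bound on spatial gradients. The dimension enters only afterwards, through the Sobolev inequality.

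Two points are not settled here. Without Lorentz covariance, Theorem \ref{thm.time} leaves a small exceptional set of velocities,
and we do not know whether it can be nonempty. Moreover, our convergence results concern bounded regions. They do not give
equivalence with the vacuum on spacelike cones, which is not expected in general because of Gauss' law (\cite{Buc86}),
and so they do not by themselves provide a composition law or a statistics for positive energy representations.

\appendix

\section{The proof of Lemma \ref{lem.sob}.}
\label{app}

\paragraph{Convergence of the means.}
Let $r \leq \ell \leq \ell' \leq 2\ell$. The difference $F^\ell(\bx) - F^{\ell'}(\bx)$ is the mean of $F(\by) - F(\by')$ over
the product of the two balls. By the Cauchy-Schwarz inequality,
\[
\| F^\ell(\bx) - F^{\ell'}(\bx) \|^2 \ \leq \
C \ell^{-2s} \int_{|\ba| \leq 3\ell} \int \| F(\by+\ba) - F(\by) \|^2 \, d\by \, d\ba \ \leq \ C m^2 \ell^{2-s} \ .
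\]
Since $s \geq 3$, the square roots of these bounds can be summed over dyadic scales. Thus $F^\ell(\bx)$ has a limit $F_\infty$
for $\ell \to \infty$, with $\| F^\ell(\bx) - F_\infty \| \leq C m \ell^{1-s/2}$. The limit does not depend on $\bx$, because $F$ is bounded.

\paragraph{Convergence of $F$.}
By Minkowski's inequality, $\| F - F^\ell \|$ has $L^2$-norm at most $m\ell$. Being uniformly continuous, it tends to zero at infinity. Hence
\[
\limsup_{|\bx| \to \infty} \| F(\bx) - F_\infty \| \ \leq \ C m \ell^{1-s/2} \ \ , \ \ \forall \ell \geq r \ ,
\]
and the left side vanishes.

\paragraph{The $L^q$ bound.}
Put $h := \| F - F_\infty \|$, so that $0 \leq h \leq 2$ and $\| h(\cdot + \ba) - h \|_2 \leq mr$ for $|\ba| \leq r$.
Let $\chi$ be a smooth probability density supported in $|\ba| \leq r$, with $\| \nabla \chi \|_1 \leq C/r$, and let $k := h * \chi$. Then
\[
\nabla k \ = \ \int \big( h(\cdot - \ba) - h \big) \, \nabla \chi(\ba) \, d\ba
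\ \ \Rightarrow \ \
\| \nabla k \|_2 \leq C m \ .
\]
As $k$ tends to zero at infinity, the Sobolev inequality $\| k \|_q \leq C \| \nabla k \|_2$ applies (\cite[Theorem 8.3]{LL}).
Finally, $\| h - k \|_2 \leq mr$ and $\| h - k \|_\infty \leq 2$, so $\| h - k \|_q^q \leq 2^{q-2} m^2 r^2$.
Combining the two estimates completes the proof. \qed

\end{document}
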